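\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf\LARGE Linear Regression with an Unknown Permutation:\\[4pt]
Average-Case Hardness in Proportional Dimension}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the model $y=\Pi^*Ax^*+w$, in which $A$ is an $n\times d$ standard
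Gaussian matrix, $w$ is Gaussian noise, and the permutation $\Pi^*$ and the
vector $x^*$ are unknown. When $d/n$ is bounded away from one, least squares
recovers $\Pi^*$ at a polynomially large signal-to-noise ratio (SNR).
Pananjady, Wainwright and Courtade conjectured that this estimator is hard to
compute on random instances, under an average-case assumption. We give a
reduction to this model from a partite version of the planted sparse vector
problem. If that problem is hard, then for all $d\ge n^{8/9+\gamma}$, and in
particular for every constant ratio $d/n$, no polynomial SNR allows an
efficient algorithm to match an $n^{-1/45}$ fraction of the observations or to
achieve correlation $n^{-1/45}$ with $x^*$. The least squares objective then
admits no polynomial-factor approximation on average. We support the
assumption with a low-degree lower bound. We also prove unconditionally, for
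every sample size and noise level, that polynomials of degree $c\,d^2\log^2d$
cannot detect the regression, which improves the previous bound of
$o(d^{1/4})$.
\end{abstract}

\section{Introduction}

In many data sets the covariates and the responses are recorded separately,
and the correspondence between them is lost. This happens when records are
linked without identifiers, when sensors report without labels, and when data
are deliberately anonymized. The basic model for this situation is
\begin{equation}\label{eq:model}
 y=\Pi^*Ax^*+w,
\end{equation}
where $A\in\R^{n\times d}$ is an observed design, $x^*\in\R^d$ is unknown,
$\Pi^*$ is an unknown permutation matrix, and $w\sim\N(0,\sigma^2I_n)$. It is
known as shuffled regression or unlabeled sensing~\cite{UHV18}.

Pananjady, Wainwright and Courtade~\cite{PWC16} analyzed the maximum likelihood
estimator (MLE)
\begin{equation}\label{eq:mle}
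 \arg\min_{\Pi,\,x}\ \|y-\Pi Ax\|_2
\end{equation}
for a Gaussian design. If $d\le\rho n$ for a constant $\rho<1$, it recovers
$\Pi^*$ once the SNR $\|x^*\|_2^2/\sigma^2$ exceeds a fixed power of $n$. They
also showed that problem~\eqref{eq:mle} is NP-hard in the worst case. Their
hard instances are far from Gaussian, and they conjectured that the problem
stays hard for random $A$ under an average-case assumption. The question is
whether their statistical guarantee can be attained efficiently by any method.

A reduction to model~\eqref{eq:model} faces an unusual obstacle. It has to
produce a Gaussian matrix $A$ together with the entire multiset of entries of
$Ax^*$, to high precision, while knowing neither $x^*$ nor which entry belongs
to which row. The multiset cannot be given a convenient form, since it must be
an i.i.d.\ Gaussian sample. We construct such a reduction in this paper.

\subsection{Related work}

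\subsubsection{Regression with an unknown permutation}

For $d=o(n)$, Lufkin, Wu and Xu~\cite{LWX24} located the SNR thresholds for
exact and almost exact recovery of $\Pi^*$ at $n^4$ and $n^2$. Gong, Wu and
Xu~\cite{GWX26} studied detection and the estimation of $x^*$. Their procedures
run in nearly linear time when $d=o(\log n/\log\log n)$. In general dimension,
the known algorithms at polynomial SNR search a net in time
$n^{O(d)}$~\cite{HSS17,LWX24}. In the noiseless case, lattice basis reduction
recovers $\Pi^*$ in polynomial time~\cite{HSS17,AHSS17}, but it tolerates only
exponentially small noise.

The closest work on average-case hardness is due to Li~\cite{Li25}, who proved
that polynomials of degree $o(d^{1/4})$ cannot distinguish $(A,y)$ from
independent data. That paper conjectures that the true degree threshold is of
order $d$. It also poses the problem of obtaining hardness by a reduction, for
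instance from non-Gaussian component analysis, and identifies the dependence
created by $\Pi^*$ as the obstacle.

\subsubsection{Planted vectors and average-case reductions}

The problem of finding a sparse vector planted in a random subspace was
introduced by Spielman, Wang and Wright~\cite{SWW12}, and its algorithms have
been studied extensively~\cite{BKS14,HSSS16,MW21,GHR24}. For a vector in $\R^N$
with i.i.d.\ symmetric entries of density $1/K$ and a subspace of dimension
$m$, the problem is believed to be hard when $m\gg K\sqrt N$. Low-degree and
statistical query lower bounds support this belief~\cite{MW21,DH23}. For a
planted Boolean vector, which corresponds to clustering with an unknown
covariance~\cite{DDW21}, sum-of-squares lower bounds are known when
$m\gg N^{2/3}$~\cite{GJJ20}. Discrete vectors must be perturbed by noise, since
otherwise lattice methods find them~\cite{ZSWB22,DK22}. Those methods break
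down under inverse-polynomial noise.

Reductions between statistical problems were initiated by Berthet and
Rigollet~\cite{BR13}. Partite forms of the planted clique conjecture were used
systematically by Brennan and Bresler~\cite{BB20}. From their dense Bernoulli
rotations we take the idea of sending one hidden coordinate per block through a
matrix with orthogonal rows.

\subsection{Contributions}

Our main result is a reduction from the partite planted vector problem to
model~\eqref{eq:model}, with its exact Gaussian design and noise. It covers
every constant ratio $d/n$ and every polynomial SNR, and it applies even to
estimators that are only slightly correlated with the truth. Its two main
ingredients are a partition of a Gaussian sample into blocks of almost
identical variance, and a procedure that turns a subspace containing an unknown
vector into a Gaussian regression design.

The reduction is unconditional, whereas the hardness that it yields rests on a
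conjecture. We formulate this conjecture here as the partite analogue of the
planted sparse vector conjecture, and we prove the corresponding low-degree
lower bound. We do not know how to derive it from the i.i.d.\ version.

The conjecture gives hardness for $n\le d^{9/8-\gamma}$. For arbitrary $n$, we
prove a low-degree lower bound for model~\eqref{eq:model} itself, at degree of
order $d^2\log^2d$. This refutes the single-response case of the conjecture
in~\cite{Li25}.

\subsection{Organization}

Section~\ref{sec:setting} defines the two problems and illustrates the link
between them. Section~\ref{sec:results} contains our results, and
Section~\ref{sec:proofs} their proofs. Section~\ref{sec:discussion} lists open
questions. Two short lemmas are proved in the appendix.

\section{Background and problem setting}\label{sec:setting}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for
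the Frobenius norm, $A^+$ for the pseudoinverse, and $P_V$ for the orthogonal
projection onto a subspace $V$. A Gaussian matrix has i.i.d.\ $\N(0,1)$
entries. A random $p$-dimensional subspace is \emph{uniform through $t$} if it
has the law of the span of $t$ and $p-1$ independent standard Gaussian vectors.
The letters $c,C$ denote positive constants that may change between
occurrences, and ``with high probability'' means with probability $1-o(1)$.
Distances between distributions are in total variation.

Algorithms are randomized. We count real arithmetic operations, square roots,
comparisons and Gaussian draws at unit cost.

For two laws $\mathbb P$ and $\mathbb Q$, the degree-$D$ advantage is
\[
 \Adv_{\le D}=\sup_{\deg f\le D}\ \E_{\mathbb P}[f]\big/\sqrt{\E_{\mathbb Q}[f^2]},
\]
where $f$ ranges over polynomials in the data. If $\Adv_{\le D}=1+o(1)$, then
no such polynomial separates the two means by a constant multiple of its
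standard deviation under $\mathbb Q$; see~\cite{KWB22}.

\subsection{Formal problem setting}

\paragraph*{The regression model}
In model~\eqref{eq:model}, the matrix $A$ is Gaussian, $x^*$ is uniform on the
unit sphere, $\Pi^*$ is uniform, and $A,x^*,\Pi^*,w$ are independent. The
estimator knows $\sigma\in(0,1]$, and the SNR is $\sigma^{-2}$. We identify
$\Pi^*$ with the map $\pi^*$ for which $y_i=(Ax^*)_{\pi^*(i)}+w_i$. A lower
bound in this setting also applies to estimators with guarantees for every
fixed $(x^*,\Pi^*)$.

\paragraph*{Weak recovery}
An estimator outputs a unit vector $\hat x$ and a permutation $\hat\pi$. It
\emph{succeeds at level $\epsilon$} if
\begin{equation}\label{eq:success}
 |\ip{\hat x}{x^*}|\ge\epsilon
 \qquad\text{or}\qquad
 \#\{i:\hat\pi(i)=\pi^*(i)\}\ge\epsilon n .
\end{equation}

\paragraph*{The source problem}
Let $\Hs\subset\R^K$ be the subspace of vectors whose entries sum to zero, and
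let $b_j=\sqrt K\,(e_j-\mathbf 1/K)\in\Hs$. For
$g=(g_0,\dots,g_{M-1})\in[K]^M$, put $v(g)=(b_{g_0},\dots,b_{g_{M-1}})$. This
is a sparse vector with one nonzero entry in each of $M$ blocks, centered and
rescaled. It lies in the space $\Hs^M$ of dimension $N=M(K-1)$, and
$\|v(g)\|^2=N$.

\begin{definition}[Partite planted vector]
In the problem $\PV(M,K,m,\eta)$, we are given an $m$-dimensional subspace
$V\subset\Hs^M$ through a uniformly random orthonormal basis. Under the null
hypothesis, $V$ is uniformly distributed. Under the planted hypothesis, $V$ is
uniform through $v'=v(g)+\eta\zeta$, where $g$ is uniform on $[K]^M$ and
$\zeta$ is an independent standard Gaussian vector in $\Hs^M$.
\end{definition}

For $K=2$, this is the noisy planted Boolean vector problem.

\begin{conjecture}\label{conj}
Fix $\gamma,C>0$. Suppose that $m\to\infty$, $m<N$, $\eta\ge m^{-C}$ and
\[
 D_*:=\min\Big\{\frac m{K^2},\ \frac{m^3}{M^2K^4}\Big\}\ge m^\gamma .
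\]
\begin{itemize}
\item[(a)] For every polynomial-time test for $\PV(M,K,m,\eta)$, the acceptance
probabilities under the two hypotheses differ by $o(1)$.
\item[(b)] If also $M\le m$ and $K\le\log^Cm$, then the same holds for tests
that run in time $\exp(m^{1-\gamma})$.
\end{itemize}
\end{conjecture}

The condition on $D_*$ forces $m\gg K\sqrt N$, so the conjecture stays inside
the regime that is believed hard for i.i.d.\ sparse vectors. For $K=2$, it is
the regime of the sum-of-squares bounds in~\cite{GJJ20}. We use the conjecture
only with $M\le m$.

\subsection{Illustrative examples}

\paragraph*{Example 1}
One could try to encode hidden bits by pairing the responses and letting each
bit swap a pair. The sum of each pair would then be known, which gives $n/2$
linear equations for $x^*$. Such instances are solved by linear regression
when $d<n/2$. To reach a small ratio $d/n$, we must permute within larger
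blocks.

\paragraph*{Example 2}
The six orderings of $(-1,0,1)$ form a regular hexagon in the plane of sum-zero
vectors. Let $T$ be the $3\times6$ matrix with these columns, divided by
$\sqrt6$. For $K=6$, the matrix $T$ sends $b_j$ to the $j$th ordering, and
$TT^\top$ is the projection onto the plane. Thus $T$ turns an unknown index
into an unknown ordering of known values, and it sends standard Gaussian
vectors to standard Gaussian vectors in the plane. We shall do the same with
long blocks of Gaussian values.

\section{Main results}\label{sec:results}

\subsection{A reduction from planted vectors}

\begin{theorem}\label{thm:main}
Let $d\le n$ and $\sigma\in(0,1]$, and put
$d_1=\min\{d,\lfloor n/\log n\rfloor\}$. Let $k$ be a power of two such that
\[
 \max\{\log^6n,\ 8n/d_1\}\le k\le n^{1/3},
\]
and set
\[
 M=\lfloor n/k\rfloor+1,\qquad K=k(k-1),\qquad
 m=\lfloor d_1/4\rfloor,\qquad \eta=\sigma/n .
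\]
Suppose that an estimator for model~\eqref{eq:model} succeeds at level
$k^{-1/5}$ with probability $\delta$. Then there is a test for
$\PV(M,K,m,\eta)$ that accepts with probability at least $\delta-o(1)$ under
the planted hypothesis and with probability $o(1)$ under the null. The test
calls the estimator $O(Kn/\sigma)$ times and performs
$\mathrm{poly}(n)/\sigma$ other operations.
\end{theorem}

The noise levels of the two problems differ only by a factor of $n$. The
theorem therefore applies far above the statistical threshold.

\subsection{Computational limits of recovery}

\begin{corollary}\label{cor}
Fix $\gamma,C>0$. Let $n^{8/9+\gamma}\le d\le n$ and $n^{-C}\le\sigma\le1$, and
assume Conjecture~\ref{conj}(a).
\begin{itemize}
\item[(a)] Every polynomial-time estimator succeeds at level $n^{-1/45}$ with
probability $o(1)$.
\item[(b)] Fix $\rho<1$ and $a\ge0$, and suppose that $d\le\rho n$ and
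$\sigma\le n^{-(a+4+2/(1-\rho))}$. Then the MLE recovers $\Pi^*$ with high
probability. However, every polynomial-time algorithm has probability $o(1)$ of
finding a pair $(\Pi,x)$ whose objective~\eqref{eq:mle} is within a factor
$n^a$ of the minimum.
\item[(c)] If Conjecture~\ref{conj}(b) holds and $d\ge n/\log^Cn$, then every
estimator that runs in time $\exp(n^{1-\gamma})$ succeeds at level $1/\log n$
with probability $o(1)$.
\end{itemize}
\end{corollary}

Part (b) with $a=0$ establishes the conjecture of~\cite{PWC16} in this range of
dimensions, with Conjecture~\ref{conj} as the average-case assumption. By part
(a), changing the estimator does not help. Part (c) says that the optimal
running time in the proportional regime is $\exp(d^{1-o(1)})$, so that the
exponent of exhaustive search is essentially optimal.

\subsection{Unconditional lower bounds for polynomials}

We first give evidence for Conjecture~\ref{conj}. As in~\cite{MW21}, we work
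with a Gaussian basis of $V$, which is at least as informative as $V$ itself.
Identify $\Hs^M$ with $\R^N$. Under $\mathbb Q$, the matrix
$Y\in\R^{N\times m}$ is Gaussian. Under $\mathbb P$, it is
\[
 Y=(1+\eta^2)^{-1/2}\,v'u^\top+G(I-uu^\top),
\]
where $u$ is a uniform unit vector and $G$ is Gaussian. The column span of $Y$
is an instance of $\PV(M,K,m,\eta)$.

\begin{proposition}\label{prop}
For this pair of laws and every $\eta\ge0$, we have $\Adv_{\le D}=1+o(1)$
whenever $D=o(D_*)$.
\end{proposition}

For $M\le m$ and polylogarithmic $K$, this covers degrees up to
$m/\mathrm{polylog}(m)$. Low-degree bounds are evidence for hardness and do not
imply it in general~\cite{BHJK25,Mao26}.

Our last result places no restriction on the sample size. Now let $\mathbb P$
be the law of $(A,y)$ in model~\eqref{eq:model}, with any $\sigma\ge0$, and let
$\mathbb Q$ be the product of its two marginals.

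\begin{theorem}\label{thm:lowdeg}
Let $d\to\infty$. If $D\le\frac1{300}d^2\log^2d$, then $\Adv_{\le D}=1+o(1)$,
uniformly over $n$ and $\sigma$. Conversely, if $\sigma=0$, $n\ge4d\log d$ and
$D\ge32\,d^2\log^2d$, then $\Adv_{\le D}\to\infty$.
\end{theorem}

\section{Proofs of Main Results}\label{sec:proofs}

Throughout, we take $n$ to be sufficiently large. We begin with the reduction,
which samples the responses first and then builds a design around them.

\subsection{Proof of Theorem~\ref{thm:main}}

Write $L=M-1=\lfloor n/k\rfloor$. The proof uses four lemmas.

The first lemma arranges a Gaussian sample into blocks. Given a vector
$y^\circ\in\R^n$ and disjoint sets $B_1,\dots,B_L\subset[n]$, let
$\tilde y_\ell\in\R^n$ be the restriction of $y^\circ$ to $B_\ell$, centered to
have sum zero and extended by zero outside $B_\ell$. Put
$\mu=y^\circ-\sum_\ell\tilde y_\ell$. Thus $\mu$ records the block means and
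the entries that belong to no block.

\begin{lemma}[Balanced blocks]\label{lem:blocks}
Let $\log^6n\le k\le n^{1/3}$ and $y^\circ\sim\N(0,I_n)$. There is a
polynomial-time algorithm that, with high probability, finds disjoint sets
$B_1,\dots,B_L$ of size $k$ and a number $s$ with $s^2\in[1/2,2]$ such that
\[
 \max_\ell\big|\,\|\tilde y_\ell\|^2-(k-1)s^2\big|\le\frac{C\log^3n}{n}
 \qquad\text{and}\qquad 0<\|\mu\|^2\le5k\log n .
\]
\end{lemma}

The second lemma generalizes Example 2. Identify a block with the field
$\mathbb F_k$, and identify $[K]$ with the group of affine bijections of
$\mathbb F_k$. For any two distinct points and any two distinct targets,
exactly one group element maps the points to the targets. Let $U_j$ be the
permutation matrix with $U_je_i=e_{j(i)}$.

\begin{lemma}[Frames of orderings]\label{lem:frame}
Let $z\in\R^k$ have sum zero, and define $T_z:\Hs\to\R^k$ as the restriction of
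the linear map $e_j\mapsto K^{-1/2}U_jz$. Then $T_zb_j=U_jz$ for every $j$, and
\[
 T_zT_z^\top=\frac{\|z\|^2}{k-1}\Big(I-\frac{\mathbf 1\mathbf 1^\top}{k}\Big).
\]
\end{lemma}

Each block sum is a known linear constraint. The third lemma hides such
constraints at the price of one dimension each.

\begin{lemma}[Completion]\label{lem:complete}
Let $H\subset\R^n$ be a known subspace of codimension $r$, and let
$m\le\dim H$. One can sample $r$ vectors in polynomial time with the following
property. For every nonzero $t\in H$, adjoining them to an independent
$m$-dimensional subspace of $H$ that is uniform through $t$ gives an
$(m+r)$-dimensional subspace of $\R^n$ that is uniform through $t$.
\end{lemma}

The last lemma passes from a subspace to a design. Choosing a random basis
would not suffice, because under the true model $Ax^*$ favors the large
singular directions of $A$. Let $\mathcal G$ be the set of $n\times d_1$
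matrices $A$ for which all eigenvalues of $A^\top A$ lie in $[n/2,3n/2]$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $3\le p\le d_1/2$ and $d_1\le n/\log n$. There is a polynomial-time
randomized map $\Lift$ that sends a $p$-dimensional subspace $W\subset\R^n$ to
a matrix $A\in\mathcal G$ whose column span contains $W$, and that has the
following properties.
\begin{itemize}
\item[(i)] For every orthogonal $R$, the matrices $\Lift(RW)$ and $R\,\Lift(W)$
have the same law.
\item[(ii)] Let $u$ be a uniform unit vector, let $W$ be uniform through $u$,
and put $A=\Lift(W)$ and $x=A^+u/\|A^+u\|$. Then the law of $(A,x)$ is within
$O(\sqrt{p/n})$ of that of a Gaussian matrix and an independent uniform unit
vector.
\end{itemize}
\end{lemma}

Lemmas~\ref{lem:blocks} and~\ref{lem:lift} are proved in
Sections~\ref{sec:blocks} and~\ref{sec:lift}, and the other two in
Appendix~\ref{app}. We now use them to prove the theorem.

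\paragraph{The test.}
Given $V$, draw $y^\circ\sim\N(0,I_n)$ and apply Lemma~\ref{lem:blocks},
rejecting if it fails. Draw a uniform permutation $\varsigma$ of $[n]$, with
matrix $S$ given by $Se_i=e_{\varsigma(i)}$. Let $H$ be the span of $\mu$ and
of all sum-zero vectors supported on a single block. Its codimension
$r=n-L(k-1)-1$ is at most $L+k\le d_1/4$, so $p:=m+r\le d_1/2$. For each guess
$j\in[K]$ of $g_0$, carry out the following steps.

\begin{enumerate}
\item Choose a unit vector $\omega\in\Hs$ with $\ip{\omega}{b_j}=\|\mu\|/s$.
This is possible because $\|\mu\|^2/s^2\le10k\log n\le K-1$. Define
$T:\Hs^M\to H$ by
\[
 T(z_0,\dots,z_L)=s\,\ip{\omega}{z_0}\frac{\mu}{\|\mu\|}
 +\sum_{\ell=1}^LT_{\tilde y_\ell}z_\ell ,
\]
where the $\ell$th summand is supported on $B_\ell$.

\item Complete $TV$ by Lemma~\ref{lem:complete} and apply $S$. Call the result
$W$, and draw $A=\Lift(W)$.

\item Put $\tau=\sigma/\sqrt2$. For each $\lambda$ in a grid of mesh $\sigma/n$
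on $[1/2,2]$, draw fresh standard Gaussian $G$ and $w'$, and form
\begin{equation}\label{eq:noise}
 \tilde A=\frac{A+\tau G}{\sqrt{1+\tau^2}},\qquad
 y=\sqrt{1+\tau^2}\,\lambda y^\circ+\tau w' .
\end{equation}
Append $d-d_1$ Gaussian columns to $\tilde A$, and multiply on the right by a
uniform orthogonal matrix $O$. Run the estimator on this design and $y$.

\item From each output $(\hat x,\hat\pi)$, form three candidates
$\hat g\in[K]^M$ as follows. Let $\hat x_1$ consist of the first $d_1$
coordinates of $O\hat x$, and put
\[
 \hat u=P_VT^\top S^\top(A^+)^\top\hat x_1 .
\]
Two candidates are the maximizers of $\pm\ip{\hat u}{v(\hat g)}$, which are
found block by block. For the third, set $\hat g_0=j$. In each block $B_\ell$,
choose two distinct indices at random, and let $\hat g_\ell$ be the affine map
that agrees with $\varsigma^{-1}\circ\hat\pi$ on them. If there is no such map,
choose $\hat g_\ell$ arbitrarily.
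\end{enumerate}
The test accepts if some candidate satisfies
\begin{equation}\label{eq:accept}
 \|P_Vv(\hat g)\|\ge k^{-9/20}\sqrt N .
\end{equation}
Its running time is as claimed.

\paragraph{The null hypothesis.}
For a fixed $g$, concentration on the sphere gives
\[
 \Pr\Big\{\|P_Vv(g)\|\ge\big(\sqrt{m/N}+\theta\big)\sqrt N\Big\}
 \le2e^{-cN\theta^2}.
\]
We have $m/N\le1/k$. Take $\theta=C\sqrt{\log K/(K-1)}$ and a union bound over
the $K^M$ choices of $g$. With high probability,
$\|P_Vv(g)\|\le Ck^{-1/2}\sqrt N$ for all $g$. No candidate can then
satisfy~\eqref{eq:accept}.

\paragraph{The planted hypothesis: distribution of the instance.}
Consider the correct guess $j=g_0$. Let $\bar g$ be the permutation of $[n]$
that acts as $g_\ell$ on $B_\ell$ and fixes all other indices. Put
\[
 \pi^*=\varsigma\circ\bar g,\qquad t=STv(g),\qquad t'=STv' .
\]
By Lemma~\ref{lem:frame}, the vector $Tv(g)$ is $y^\circ$ with each block
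permuted by $g_\ell$. Hence $y^\circ=\Pi^*t$. If Lemma~\ref{lem:blocks} fails,
we define $\bar g$ to be the identity and $t=t'=Sy^\circ$ for the purpose of
the analysis. The permutation $\pi^*$ is uniform and independent of $y^\circ$.
Therefore $t$ is a standard Gaussian vector that is independent of $\pi^*$.

Condition on $\mathcal F=(y^\circ,g,\zeta,\varsigma)$. Lemmas~\ref{lem:blocks}
and~\ref{lem:frame} show that $TT^\top=s^2(I+E)$ as an operator on $H$, where
\[
 \|E\|_F^2\le n\Big(\frac{C\log^3n}{nk}\Big)^2 .
\]
The subspace $TV$ is spanned by $Tv'$ and $m-1$ independent $\N(0,I+E)$ vectors
in $H$. Their joint law has Kullback--Leibler divergence at most
$m\|E\|_F^2\le C\log^6n/k^2=o(1)$ from that of standard Gaussian vectors. By
Pinsker's inequality and Lemma~\ref{lem:complete}, we may therefore assume, at
a cost of $o(1)$, that $W$ is uniform through $t'$ given $\mathcal F$.

We next remove the noise in the source. Let $R$ be the rotation in the plane of
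$t$ and $t'$ that takes $t'/\|t'\|$ to $t/\|t\|$. With high probability,
$\|t'-t\|=\eta\|T\zeta\|\le C\eta\sqrt n$ and $\|t\|\ge\sqrt n/2$, so that
$\|R-I\|_F\le C\eta$. Define
\[
 A^*=RA,\qquad x=\frac{A^+t'}{\|A^+t'\|},\qquad
 \lambda^*=\frac{\|A^*x\|}{\|t\|}.
\]
Then $A^*x=\lambda^*t$, and hence $\lambda^*y^\circ=\Pi^*A^*x$. Given
$\mathcal F$, the subspace $RW$ is uniform through $t$, and $A^*$ has the law
of $\Lift(RW)$ by Lemma~\ref{lem:lift}(i). By Lemma~\ref{lem:lift}(ii), the
triple $(A^*,x,\pi^*)$ is within $o(1)$ of an independent triple consisting of
a Gaussian matrix, a uniform unit vector and a uniform permutation.

With high probability, $\lambda^*\in[1/2,2]$. Let $\lambda$ be the nearest grid
point. Replacing $(A,\lambda)$ by $(A^*,\lambda^*)$ in~\eqref{eq:noise} only
shifts the mean of a Gaussian vector. With high probability, it changes the
conditional law of $(\tilde A,y)$ by at most
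\[
 \frac{\|A-A^*\|_F+2|\lambda-\lambda^*|\,\|y^\circ\|}{\tau}
 \le\frac{C\eta\sqrt n+C\sigma/\sqrt n}{\sigma}=o(1).
\]
After this replacement, suppose that the triple has its ideal law. Then
$\tilde A$ is Gaussian, and $\sqrt{1+\tau^2}\,A^*=\tilde A+\tau G'$ for a
Gaussian matrix $G'$ that is independent of $\tilde A$. Consequently,
\[
 y=\Pi^*\tilde Ax+\tau(\Pi^*G'x+w'),
\]
and the last term is independent $\N(0,\sigma^2I_n)$ noise. Appending columns
and rotating gives model~\eqref{eq:model} in dimension $d$, with
$x^*=O^\top(x,0)$. We conclude that, in the call with this pair $(j,\lambda)$,
the estimator satisfies~\eqref{eq:success} for $\epsilon=k^{-1/5}$ with
probability at least $\delta-o(1)$.

\paragraph{The planted hypothesis: decoding.}
It remains to show that~\eqref{eq:success} leads to acceptance, outside an
event of probability $o(1)$. We work on the event that
$\|\zeta\|\le2\sqrt N$ and $\sqrt n/2\le\|t'\|\le2\sqrt n$.

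\emph{Case 1: $|\ip{\hat x}{x^*}|\ge\epsilon$.} Write $V$ as the column span of
$Y=[v',G_0]$, where $G_0$ is Gaussian. Since $m\le N/k$, standard bounds on the
extreme singular values of Gaussian matrices give
$\sigma_{\min}(Y)\ge c\sqrt N$ and $\|TY\|\le C\sqrt n$ with high probability.
Thus $\|TP_V\|\le C\sqrt{n/N}$. Since $A\in\mathcal G$, it follows that
$\|\hat u\|\le C/\sqrt N$. On the other hand, $v'\in V$ and
$\ip{\hat x_1}{x}=\ip{\hat x}{x^*}$, so
\[
 |\ip{\hat u}{v'}|=|\ip{\hat x_1}{A^+t'}|\ge\epsilon\,\|A^+t'\|\ge c\,\epsilon .
\]
As $\eta=o(\epsilon)$, we obtain
$|\ip{\hat u}{v(g)}|\ge c\,\epsilon\|\hat u\|\sqrt N$. One of the first two
candidates does at least as well as $g$. Because $\hat u\in V$, that candidate
satisfies $\|P_Vv(\hat g)\|\ge c\,\epsilon\sqrt N$, which
implies~\eqref{eq:accept}.

\emph{Case 2: $\hat\pi$ agrees with $\pi^*$ on at least $\epsilon n$ indices.}
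Let $a_\ell$ be the number of agreements in $B_\ell$. Then
$\sum_\ell a_\ell\ge\epsilon n-k\ge\epsilon Lk/2$. Two correct values determine
$g_\ell$. Hence the third candidate has $\hat g_\ell=g_\ell$ with probability
at least $a_\ell(a_\ell-1)/K$, independently over $\ell$. By convexity, these
probabilities sum to at least $\epsilon^2L/5$. By the Chernoff bound, at least
$\epsilon^2L/10$ blocks are correct with high probability. Since
$\ip{b_i}{b_j}=K\mathbf 1\{i=j\}-1$, we get
$\ip{v(\hat g)}{v(g)}\ge c\,\epsilon^2N$. Using $\eta=o(\epsilon^2)$,
\[
 \|P_Vv(\hat g)\|\ge\frac{\ip{v(\hat g)}{v'}}{\|v'\|}\ge c\,k^{-2/5}\sqrt N ,
\]
which again implies~\eqref{eq:accept}. This proves the theorem. \qed

\subsubsection{Proof of Lemma~\ref{lem:blocks}}\label{sec:blocks}

Let $\phi(a)=(a,a^2)$, and let $\Phi(B)=\sum_{i\in B}\phi(y^\circ_i)$. We make
$\Phi(B_\ell)$ nearly constant in $\ell$. We first balance the blocks coarsely,
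and then correct each block by exchanging points with its neighbor.

The coarse step uses the Steinitz lemma in the form of Grinberg and
Sevastyanov~\cite{GS80}: for any norm on $\R^2$, vectors of norm at most
$\beta$ that sum to zero can be ordered so that every partial sum has norm at
most $2\beta$. Their proof is a polynomial-time algorithm, which finds one
vertex of a polytope for each vector. We use the maximum norm.

Put $\Delta=C_0\log n/n$, and call the interval of length $\Delta$ centered at
$i\Delta$ the $i$th cell. For a large constant $C_0$, the following hold with
high probability:
\[
 \max_i|y_i^\circ|\le2\sqrt{\log n},\qquad
 0<\Big|\sum_iy_i^\circ\Big|\le\sqrt{n\log n},\qquad
 0.9n\le\|y^\circ\|^2\le1.1n,
\]
and every cell with center in $[-4,4]$ contains a sample point. Choose one
representative point in each of these cells.

\paragraph{Switches.}
Let $J$ be the largest integer with $2^J\Delta\le1$. A \emph{switch of scale}
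$j\in\{0,\dots,J\}$ consists of the representatives of the four cells centered
at $\pm a$ and $\pm b$, where $a\in[1,1+\log^{-2}n]$ and $b=a+2^j\Delta$. It is
divided into two halves in one of two ways:
\[
 \text{type 1: }\ \{b,-a\},\ \{a,-b\};\qquad\qquad
 \text{type 2: }\ \{b,-b\},\ \{a,-a\}.
\]
Up to an error $O(\Delta)$, half the difference between the $\Phi$-values of
the two halves is $(b-a,0)$ for type 1 and $(0,b^2-a^2)$ for type 2. In both
cases, the nonzero entry lies in $[2^j\Delta,\,5\cdot2^j\Delta]$.

A \emph{kit} contains $\nu=\lceil20\log n\rceil$ switches of each type and each
scale. We choose $L$ disjoint kits greedily. There are
$O(L\log^2n)=O(n/\log^4n)$ switches in all. Each earlier switch excludes at
most four values of $a$, while at least $cn/\log^3n$ values are available. So
the greedy choice succeeds. Any two kits have $\Phi$-values that differ by
$O(1)$, because a kit has $O(\log^2n)$ switches and $a$ varies by at most
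$\log^{-2}n$.

We claim that, for every $z\in\R^2$ with $\|z\|_\infty\le\nu/2$, a kit
$\mathcal K$ can be divided into two parts, each containing one half of every
switch, whose $\Phi$-values are
\begin{equation}\label{eq:kit}
 \tfrac12\Phi(\mathcal K)\pm z+O(\Delta\log^2n).
\end{equation}
The $O(\Delta)$ errors of the switches add up to $O(\Delta\log^2n)$, so we may
ignore them and treat the two coordinates separately. Process the switches in
decreasing order of scale, and orient each one against the current residual. A
step of size $h$ changes the absolute residual $\varrho$ to $|\varrho-h|$. At
scale $J$, the $\nu$ steps have size at least $1/2$, so they bring the residual
to at most $5\cdot2^J\Delta$. If the residual is at most $10\cdot2^j\Delta$ on
entering scale $j$, then five steps bring it to at most $5\cdot2^j\Delta$, and
the remaining steps keep it there. The final residual is at most $5\Delta$,
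which proves the claim.

\paragraph{Forming the blocks.}
Discard $n-Lk<k$ points that are in no kit. Apply the Steinitz lemma to the
centered $\phi$-values of the remaining points outside the kits, and cut the
resulting order into $L$ consecutive groups $F_1,\dots,F_L$ of equal size.
Apply the lemma also to the centered $\Phi$-values of the kits, to order them
as $\mathcal K_1,\dots,\mathcal K_L$. With indices taken modulo $L$, put
\[
 f_\ell=\Phi(F_\ell)+\tfrac12\Phi(\mathcal K_{\ell-1})+\tfrac12\Phi(\mathcal K_\ell),
 \qquad \bar f=\frac1L\sum_\ell f_\ell,\qquad
 z_\ell=-\sum_{i\le\ell}(f_i-\bar f).
\]
Then $z_0=z_L=0$ and $\|z_\ell\|_\infty\le8\log n+O(1)\le\nu/2$. Divide
$\mathcal K_\ell$ according to~\eqref{eq:kit} with $z=z_\ell$. Let $B_\ell$
consist of $F_\ell$, the part of $\mathcal K_\ell$ with the plus sign, and the
part of $\mathcal K_{\ell-1}$ with the minus sign. Then $|B_\ell|=k$ and
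\[
 \Phi(B_\ell)=f_\ell+z_\ell-z_{\ell-1}+O(\Delta\log^2n)=\bar f+O(\log^3n/n).
\]

Write $\bar f=(\bar f_1,\bar f_2)$. The bounds on $y^\circ$ give
$|\bar f_1|\le6k\sqrt{\log n/n}$ and $\bar f_2/k\in[0.8,1.2]$. Set
$s^2=(\bar f_2-\bar f_1^2/k)/(k-1)$, which lies in $[1/2,2]$. Since
$\|\tilde y_\ell\|^2=\Phi_2(B_\ell)-\Phi_1(B_\ell)^2/k$, the first assertion of
the lemma follows. The block means contribute
$\sum_\ell\Phi_1(B_\ell)^2/k=O(\log n)$ to $\|\mu\|^2$, and the discarded
points contribute at most $4k\log n$. Finally, $\mu\ne0$ because its entries
sum to $\sum_iy_i^\circ$. \qed

\subsubsection{Proof of Lemma~\ref{lem:lift}}\label{sec:lift}

Within this proof, write $d$ for $d_1$. We start from a true regression
instance and reveal a subspace containing $Ax$. The subspace is chosen so that
$Ax$ looks uniformly oriented inside it, even to an observer who knows $A$.

\paragraph{A reference experiment.}
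Let $A$ be a Gaussian matrix conditioned on $\mathcal G$, an event of
probability at least $1-e^{-cn}$. Let $X\sim\N(0,I_d)$ be independent of $A$,
and put $x=X/\|X\|$. Set
\[
 \kappa=\frac p{dn},\qquad \Sigma=(I-\kappa A^\top A)^{-1}.
\]
This matrix is positive definite because $\kappa\le1/(2n)$. Given $A$, draw
$\xi_2,\dots,\xi_p$ independently from $\N(0,\Sigma)$, and define
\[
 W=A\,\spn(X,\xi_2,\dots,\xi_p),\qquad u=Ax/\|Ax\| .
\]
The law of $(A,W)$ is invariant under left multiplication by orthogonal
matrices. In particular, $W$ is uniformly distributed.

To define $\Lift(W)$ for a given subspace $W$, sample $(A',W')$ from the
reference experiment. Choose $O$ uniformly among the orthogonal matrices with
$OW'=W$, and output $OA'$. (The conditioning on $\mathcal G$ is done by
rejection, and stopping after one attempt changes all probabilities by an
exponentially small amount.) Property (i) is immediate.

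If the input $W$ is uniformly distributed, then $O$ is uniform and independent
of $(A',W')$. Hence $(\Lift(W),W)$ has the reference law of $(A,W)$. The
experiment in (ii) thus differs from the reference experiment only in the
conditional law of $u$ given $(A,W)$, which in (ii) is uniform on the unit
sphere of $W$. In both experiments, $x=A^+u/\|A^+u\|$. It suffices to compare
these two conditional laws.

\paragraph{The conditional law of $u$.}
Fix $A$, and let $Z=\Sigma^{-1/2}X$. The subspace
$F=\Sigma^{-1/2}\spn(X,\xi_2,\dots,\xi_p)$ is uniform through $Z$. If $Z$ has
density $h$ on $\R^d$, then its conditional density on $F$ is proportional to
$h(z)\|z\|^{d-p}$. To see this, use polar coordinates, together with the fact
that a uniform direction and a uniform subspace through it can also be
generated by choosing the subspace first.

Let $B=(AA^\top)^+$ and $t=AX$. Then $\|X\|^2=t^\top Bt$ and
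$\|Z\|^2=t^\top Bt-\kappa\|t\|^2$. The map $Z\mapsto t$ is a linear bijection
from $F$ to $W$. So, given $(A,W)$, the vector $t$ has a density on $W$
proportional to
\[
 \exp(-t^\top Bt/2)\,\big(t^\top Bt-\kappa\|t\|^2\big)^{(d-p)/2}.
\]
Integrating out the radius shows that $u$ has a density on the unit sphere of
$W$ proportional to $\psi(q(u))$, where
\[
 q(u)=u^\top Bu=\frac1{\|Ax\|^2},\qquad
 \psi(q)=q^{-d/2}(q-\kappa)^{(d-p)/2}.
\]
Our choice of $\kappa$ makes $\psi$ stationary at the typical value $q=1/n$.
Indeed,
\[
 (\log\psi)'(q)=\frac{d\kappa-pq}{2q(q-\kappa)}
 =\frac{p\,(\|Ax\|^2/n-1)}{2(q-\kappa)} .
\]
On $\mathcal G$, we have $q-\kappa\ge1/(6n)$, and the spherical gradient of $q$
has norm at most $2\|B\|\le4/n$. Therefore
\begin{equation}\label{eq:grad}
 \|\nabla\log\psi(q(u))\|\le\frac{12p}{n}\,\big|\|Ax\|^2-n\big| .
\end{equation}

\paragraph{Comparison with the uniform law.}
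The logarithmic Sobolev inequality on the unit sphere of $\R^p$~\cite{MW82}
states that a probability measure with smooth positive density $f$ with respect
to the uniform measure has Kullback--Leibler divergence at most
$\frac1{2(p-1)}\int\|\nabla\log f\|^2f$ from it. Apply this given $(A,W)$,
insert~\eqref{eq:grad}, and average over the reference experiment. In that
experiment, $\|Ax\|^2$ is a $\chi^2_n$ variable conditioned on an event of
probability at least $1/2$, so $\E(\|Ax\|^2-n)^2\le4n$. The expected divergence
is at most
\[
 \frac1{2(p-1)}\cdot\frac{144p^2}{n^2}\cdot4n=O(p/n).
\]
Pinsker's inequality now gives (ii), since removing the conditioning on
$\mathcal G$ costs only $e^{-cn}$. \qed

\subsection{Proof of Corollary~\ref{cor}}

For part (a), we may assume that $\gamma\le1/10$. Take the power of two
$k\in[n^{1/9},2n^{1/9})$, which satisfies the conditions of
Theorem~\ref{thm:main}. Then $M=O(n^{8/9})$, $K=O(n^{2/9})$ and
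$m\ge cn^{8/9+\gamma}$. Hence $D_*\ge cn^{3\gamma}$, and $\eta\ge n^{-C-1}$.
Since $k^{-1/5}\le n^{-1/45}$, an estimator whose success probability does not
vanish would contradict Conjecture~\ref{conj}(a).

For part (c), take the smallest admissible $k$. Then $K$ and $n/m$ are
polylogarithmic, $M\le m$, and $k^{-1/5}\le1/\log n$. The test runs in time
$\exp(m^{1-\gamma/2})$, so Conjecture~\ref{conj}(b) applies.

For part (b), it suffices by part (a) to show that, with high probability,
every $n^a$-approximate minimizer has $\Pi=\Pi^*$. We follow the projection
argument of~\cite{PWC16}. Put $t=Ax^*$, and let $W$ be the column span of $A$,
which is uniform through $t$. With high probability, $\|w\|\le2\sigma\sqrt n$
and $|t_i\pm t_j|\ge n^{-3}$ for all $i\ne j$. For $\Pi\ne\Pi^*$, the vector
$t_\Pi=\Pi^\top\Pi^*t$ then satisfies
\[
 \dist(t_\Pi,\spn t)^2\ge\tfrac12\min_\pm\|t_\Pi\pm t\|^2\ge\tfrac12n^{-6}.
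\]
Given $t$, the ratio $\dist(t_\Pi,W)^2/\dist(t_\Pi,\spn t)^2$ has the
$\mathrm{Beta}(\frac{n-d}2,\frac{d-1}2)$ law. It is below $z$ with probability
at most $2^nz^{(n-d)/2}$. Take $z=n^{-4/(1-\rho)}$ and a union bound over the
$n!$ permutations. With high probability, every $\Pi\ne\Pi^*$ and every $x$
satisfy
\[
 \|y-\Pi Ax\|\ge\tfrac12n^{-3-2/(1-\rho)}-2\sigma\sqrt n
 >n^a\cdot2\sigma\sqrt n .
\]
The minimum of the objective is at most $\|w\|\le2\sigma\sqrt n$, which proves
the claim. \qed

\subsection{Proofs of the lower bounds for polynomials}

Let $h_\alpha$ denote the orthonormal multivariate Hermite polynomials. We use
two standard facts. For a Gaussian matrix $Y$ and fixed unit vectors $u,u'$,
\begin{equation}\label{eq:hermite}
 \E[h_\alpha(Yu)h_\beta(Yu')]=\mathbf 1\{\alpha=\beta\}\ip u{u'}^{|\alpha|}.
\end{equation}
For independent uniform unit vectors in $\R^d$, the moment
$\theta_j(d)=\E\ip u{u'}^j$ vanishes for odd $j$, and for even $j$ it is
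\begin{equation}\label{eq:moments}
 \theta_j(d)=\prod_{i=0}^{j/2-1}\frac{2i+1}{d+2i}\le(j/d)^{j/2}.
\end{equation}

\subsubsection{Proof of Proposition~\ref{prop}}

We adapt the calculation of Mao and Wein~\cite{MW21} to independent blocks.
Given $u$, expectation under $\mathbb P$ of polynomials of degree at most $D$
is represented in $L^2(\mathbb Q)$ by
\[
 \sum_{|\alpha|\le D}(1+\eta^2)^{-|\alpha|/2}\,\E[h_\alpha(v(g))]\,h_\alpha(Yu).
\]
The advantage is the norm of the average of this polynomial over $u$.
By~\eqref{eq:hermite} and the independence of the blocks,
\[
 \Adv_{\le D}^2\le\sum_{j=0}^D\theta_j(m)\,[z^j]F(z)^M,\qquad
 F(z)=\sum_\alpha z^{|\alpha|}\big(\E\,h_\alpha(b)\big)^2 .
\]
Here $b$ is uniform on $\{b_1,\dots,b_K\}\subset\Hs\cong\R^{K-1}$, and $[z^j]$
extracts a coefficient. The coefficients of $F$ are nonnegative. Those of $z$
and $z^2$ vanish, because $b$ is centered with identity covariance.

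For an independent copy $b'$, the inner product $\ip b{b'}$ equals $K-1$ with
probability $1/K$ and equals $-1$ otherwise. Mehler's formula gives
\[
 F(z)=(1-z^2)^{-(K-1)/2}\,\E\exp\Big(\frac{z\ip b{b'}-z^2(K-1)}{1-z^2}\Big).
\]
It follows that $F(1/K)\le1+C/K$. Hence, for $0\le z\le1/K$,
\[
 F(z)-1\le(Kz)^3\big(F(1/K)-1\big)\le CK^2z^3 .
\]
Since $D=o(D_*)$, we can choose $\Lambda\to\infty$ such that
$\Lambda\sqrt{D/m}\le1/K$ and $C\Lambda^3MK^2\sqrt D\le m^{3/2}$. For
$1\le j\le D$, take $z=\Lambda\sqrt{j/m}$. By~\eqref{eq:moments},
\[
 \theta_j(m)\,[z^j]F(z)^M\le(j/m)^{j/2}z^{-j}e^{CMK^2z^3}\le(e/\Lambda)^j .
\]
These terms sum to $o(1)$. \qed

\subsubsection{Proof of Theorem~\ref{thm:lowdeg}}

We compute the advantage exactly. Related Hermite expansions appear
in~\cite{Li25,GWX26}, and for known $x^*$ in~\cite{JWX25}. Put
$\bar y=y/\sqrt{1+\sigma^2}$. Let $\mathcal O$ range over the orbits of
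multi-indices in $\mathbb N^n$ under permutations of the coordinates, and let
$j(\mathcal O)$ be the common degree of the members of $\mathcal O$. Given
$x^*=x$, the mean of $h_\alpha(Ax)h_\beta(\bar y)$ is
$(1+\sigma^2)^{-j(\mathcal O)/2}/|\mathcal O|$ if $\alpha$ and $\beta$ lie in
the same orbit $\mathcal O$, and is zero otherwise. The restriction of $A$ to
$x^\perp$ is independent of $(Ax,y)$. So expectation of polynomials of degree
at most $D$ is represented in $L^2(\mathbb Q)$ by
\[
 \sum_{\mathcal O:\ 2j(\mathcal O)\le D}
 \frac{(1+\sigma^2)^{-j(\mathcal O)/2}}{|\mathcal O|}
 \sum_{\alpha,\beta\in\mathcal O}h_\alpha(Ax)h_\beta(\bar y).
\]
The number of orbits of degree $j$ is the number $p_n(j)$ of partitions of $j$
into at most $n$ parts. Averaging over $x$ and applying~\eqref{eq:hermite}, we
find
\begin{equation}\label{eq:exact}
 \Adv_{\le D}^2=\sum_{j\le D/2}p_n(j)\,(1+\sigma^2)^{-j}\,\theta_j(d).
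\end{equation}

For the upper bound, we use the classical estimate $p_n(j)\le e^{3\sqrt j}$.
Writing each factor in~\eqref{eq:moments} as $1-\frac{d-1}{d+2i}$ gives
$\theta_j(d)\le(1+j/d)^{-(d-1)/2}$. For $1\le j\le d$, the $j$th term
of~\eqref{eq:exact} is thus at most $e^{3\sqrt j-j/4}$, and it tends to zero
for each fixed $j$. These terms sum to $o(1)$ by dominated convergence.

For $d<j\le\frac1{600}d^2\log^2d$, we have $3\sqrt j\le\frac d4\log(1+j/d)$.
This is clear when $j\le d^{3/2}$, and for larger $j$ it follows from
$\log(1+j/d)\ge\frac12\log d$. Each of these polynomially many terms is
therefore at most $2^{-d/5}$. This proves the first claim.

For the converse, let $j$ be the largest even integer not exceeding
$16d^2\log^2d$, and put $r=\lfloor\sqrt j\rfloor-1$. Every subset of $[r]$,
together with one additional large part, gives a different partition of $j$
into at most $r+1\le n$ parts. Hence
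$p_n(j)\ge2^r\ge e^{2.7\,d\log d}$. Rounding $d$ up to an odd integer makes the
product~\eqref{eq:moments} telescope, which gives
$\theta_j(d)\ge(j+d)^{-d/2}=e^{-(1+o(1))d\log d}$. So this single term
of~\eqref{eq:exact} diverges. \qed

\section{Discussion}\label{sec:discussion}

Under Conjecture~\ref{conj}, linear regression with an unknown permutation has
a wide gap between statistics and computation throughout the proportional
regime. A fixed polynomial SNR identifies every pair, whereas no polynomial SNR
lets an efficient algorithm find a constant fraction of them.

Two limitations remain. First, the assumption is partite. We use the fact that
each block has exactly one planted entry in order to reproduce every response
exactly once. It would be valuable to derive Conjecture~\ref{conj} from its
i.i.d.\ counterpart or from a worst-case lattice assumption. Second, the
reduction reaches only $n\le d^{9/8-\gamma}$. Theorem~\ref{thm:lowdeg} suggests
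that hardness persists for every polynomial sample size, but a reduction in
that range would need a different source problem. It is also open at what
superpolynomial SNR efficient recovery first becomes possible.

\appendix

\section{Auxiliary results}\label{app}

\subsection{Proof of Lemma~\ref{lem:frame}}

The affine group is transitive and $z$ has sum zero, so $\sum_jU_jz=0$. Thus
the map annihilates $\mathbf 1$. It follows that $T_zb_j=U_jz$ and
$T_zT_z^\top=K^{-1}\sum_j(U_jz)(U_jz)^\top$. By transitivity, each diagonal
entry of this matrix is $\|z\|^2/k$. By transitivity on ordered pairs, each
off-diagonal entry is $\sum_{i\ne i'}z_iz_{i'}/K=-\|z\|^2/K$. This is the
stated matrix. \qed

\subsection{Proof of Lemma~\ref{lem:complete}}

Use orthonormal coordinates adapted to $H\oplus H^\perp$. Draw Gaussian
matrices $G_2\in\R^{(n-r)\times r}$ and $\Gamma\in\R^{r\times(m+r-1)}$, and let
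$C_\Gamma$ be the Cholesky factor of $\Gamma\Gamma^\top$. The new vectors are
the columns of $\binom{G_2}{C_\Gamma}$.

The given subspace is spanned by $t$ and the columns of a Gaussian matrix $G_1$
with $m-1$ columns in $H$. There is an orthogonal matrix $O$, depending only on
$\Gamma$, such that $[0,\,C_\Gamma]\,O=\Gamma$. The matrix $[G_1,\,G_2]\,O$ is
Gaussian and independent of $\Gamma$. Hence
\[
 \begin{bmatrix}G_1&G_2\\0&C_\Gamma\end{bmatrix}O
\]
is an $n\times(m+r-1)$ Gaussian matrix. Multiplication by $O$ does not change
the column span, so the completed subspace is uniform through $t$. \qed

\end{document}
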